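# Atiyah–Segal gluing for renormalized scalar field theory in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kandel, Mnev and Wernli proved that two-dimensional perturbative scalar field theory is a functor on Riemannian cobordisms, and asked whether renormalization is compatible with gluing in higher dimensions. We prove that it is, in every dimension, for every potential, to all orders and with no cutoff. The state spaces are the Fock spaces of the free theory, the amplitudes are trace class, and the metric near a cut is arbitrary.

## 1. Introduction

### Known results

Kandel, Mnev and Wernli [KMW, Theorems 1.1 and 1.2] showed that perturbative massive scalar field theory in dimension $d=2$ defines a functor from Riemannian cobordisms to Hilbert spaces over $\mathbb R[[\hbar^{1/2}]]$ and Hilbert–Schmidt operators. In that dimension only tadpoles need renormalization. They call the compatibility of renormalization with locality in higher dimensions "a big open problem", and ask in particular about $\phi^4$ for $d\le4$ and $\phi^3$ for $d\le 6$ [KMW, §8, Question IV].

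The strongest related results I know are these.

- For $d=2$, Pickrell [Pi] and Lin [Li] proved Segal's axioms for $P(\phi)_2$ nonperturbatively.
- Kandel [Ka] constructed the functor for the free field in even dimensions.
- Barashkov and Gunaratnam [BG] proved nonperturbative gluing for $\phi^4_3$ on flat cylinders and tori.
- In general dimension, Mnev and Wernli [MW] glued heat kernels, and Ivanov [I1] glued partition functions with a cutoff.
- Ivanov [I2] renormalized perturbative $\phi^4_3$ on manifolds with product collars. His gluing identity is stated at finite cutoff. It involves a divergent weight on the cut and a separate step that restores the interaction near the cut.

None of these gives a cutoff-free interacting functor on general cobordisms for any $d\ge3$.

### The result

Fix $d\geq 2$ and $m>0$, and put $A=\Delta+m^2$ and $\lambda=\hbar^{1/2}$. After rescaling the field, a potential $\sum_{k\ge3}p_k\phi^k/k!$ becomes
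$$V(\phi)=\sum_{k\ge3}\lambda^{k-2}p_k\phi^k/k!\ \in\ \lambda\,\mathbb R[\phi][[\lambda]].$$
We allow any $V\in\lambda\mathbb R[\phi][[\lambda]]$, renormalizable or not. Manifolds are oriented. We use two categories without identities.

- $\mathbf{Riem}^d$ is the category of [KMW] in dimension $d$. An object is a closed $(d-1)$-manifold $Y$ with an arbitrary metric on $Y\times(-1,1)$. A morphism $Y_0\to Y_1$ is a compact Riemannian cobordism with boundary collars identified isometrically with $Y_0\times[0,1)$ and $Y_1\times(-1,0]$.
- $\mathbf{Riem}^d_{\rm sym}$ has as objects the *germs* at $t=0$ of metrics $dt^2+\gamma_t$ with $\gamma_t=\gamma_{-t}$ (compare [KS]). Only germs of collars are identified, so cobordisms may be arbitrarily short. Each $\Sigma:Y_0\to Y_1$ has a mirror image $\Sigma^\dagger:Y_1\to Y_0$.

Section 2 defines local renormalization schemes and constructs one for every $V$. A scheme gives each closed $M$ a renormalized partition function $Z^{\rm ren}(M)$, and a generating series $Z^{\rm ren}(M;J)$ of correlation functions.

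**Theorem.** *Fix any local renormalization scheme in dimension $d\ge2$. On each of the two categories there are Hilbert spaces $\mathcal H_Y=L^2(\mathcal D'(Y),\mu_Y)$, with $\mu_Y$ Gaussian and independent of the interaction, and for each $\Sigma:Y_0\to Y_1$ a formal power series $Z(\Sigma)$ in $\lambda$ of trace-class operators $\mathcal H_{Y_0}\to\mathcal H_{Y_1}$, with the following properties.*

**(a)** *$Z$ is a symmetric monoidal functor. In particular $Z(\Sigma_2\circ\Sigma_1)=Z(\Sigma_2)Z(\Sigma_1)$.*

**(b)** *$Z(M)=Z^{\rm ren}(M)$ for closed $M$. For every $\Sigma$, $Z(\Sigma)$ is the free amplitude modulo $\lambda$.*

**(c)** *If $M$ is obtained by gluing the two ends of $\Sigma:Y\to Y$, then $\operatorname{Tr}Z(\Sigma)=Z^{\rm ren}(M)$.*

**(d)** *There are formal series $Z(\Sigma;J)$ in a source $J\in C_c^\infty(\operatorname{int}\Sigma)$, with $Z(\Sigma;0)=Z(\Sigma)$, for which (a)–(c) hold with sources.*

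**(e)** *No nonzero element of $\mathcal H_{\partial\Sigma}[[\lambda]]$ is orthogonal to all Taylor coefficients in $J$ of $Z(\Sigma;J)$.*

**(f)** *On $\mathbf{Riem}^d_{\rm sym}$ we have $Z(\Sigma^\dagger)=Z(\Sigma)^*$.*

This covers $\phi^4_4$ and $\phi^3_6$. By (e), the state spaces have no superfluous part. For example, on any closed Riemannian $Y$ the operators $Z(Y\times[0,\ell])$, $\ell>0$, form a self-adjoint semigroup on Fock space whose traces are $Z^{\rm ren}(Y\times S^1_\ell)$.

Like the theorem of [KMW], this is a statement about formal series. It does not contain the nonperturbative results listed above.

### Method

In [KMW] the vertices are integrated up to the boundary. In higher dimensions this generally does not give a vector in Fock space. For a Wick-ordered $\phi^k$ and a product collar, the squared norm of the first-order term is proportional to $\iint G(x,\bar y)^k\,dx\,dy$. Here $G$ is the Green function, $x,y$ range over a half-collar, and $\bar y$ is the mirror image of $y$. The integral diverges when $k(d-2)\ge d+1$, so already for $\phi^4_3$.

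We start instead from interactions switched off near the boundary (§3). We then factor the evolution across a cut as $S=RL$ through the Fock space of the cut (§5). The operators $L$ and $R$ play the role of dressing transformations, as in Glimm [Gl]. An induction in the style of Epstein and Glaser [EG] leaves one linear equation at each order. We solve it using a splitting property derived from a Carleman estimate (§4) and a Mittag-Leffler argument. The combination of interpolation and Mittag-Leffler is familiar from the splitting theory of Fréchet spaces [VW].

**Conventions.** Given symmetric $n$-linear maps $F_n$ divisible by $\lambda^n$, write
$$F(g)=\sum_{n\ge0}\frac1{n!}F_n(g,\dots,g),\qquad F[g_I]=F_{|I|}\big((g_i)_{i\in I}\big).$$
By polarization, an identity between such series that holds for all $g$ in a vector space is equivalent to the corresponding multilinear identities. Tensor products of spaces of test functions are algebraic. Statements about formal series are meant coefficientwise.

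## 2. Renormalization without boundary

Let $M$ be a Riemannian $d$-manifold without boundary, not necessarily compact. A *propagator* is a symmetric $G\in\mathcal D'(M\times M)$ such that $A_xG-\delta$ is smooth. Two propagators differ by a smooth kernel, since $A_x+A_y$ is elliptic.

Let $\mathrm{Pol}(M)$ be the space of finite sums $\phi\mapsto\sum_k\langle u_k,\phi^{\otimes k}\rangle$, where $\phi\in C^\infty(M)$ and $u_k\in\mathcal E'(M^k)$. For a smooth symmetric kernel $w$, put $\Theta_w=\exp\frac12\langle w,\delta^2/\delta\phi^2\rangle$.

**Definition 2.1.** A *local renormalization scheme* assigns to each $(M,G)$ symmetric $n$-linear maps $T^G_n:C_c^\infty(M)^n\to\lambda^n\mathrm{Pol}(M)[[\lambda]]$, with $T_0^G=1$, such that:

- **(R1)** $T$ is invariant under isometries. If $U$ is open and contains $\operatorname{supp}g$, then $T^G(g)(\phi)=T^{G|_U}(g)(\phi|_U)$.
- **(R2)** $T^{G+w}(g)=\Theta_wT^G(g)$.
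- **(R3)** On a disjoint union, $T^{G_1\oplus G_2}(g_1+g_2)=T^{G_1}(g_1)\,T^{G_2}(g_2)$.

These are the usual locality and factorization axioms of Euclidean Epstein–Glaser renormalization; compare [DDR]. One thinks of $T^G(g)(\phi)$ as the renormalized expectation of $\exp(-\int gV(\phi+\xi))$, where $\xi$ is Gaussian with covariance $G$.

Sources are included by the formal series in $J\in C_c^\infty(M)$
$$T^G(g,J)(\phi)=e^{\langle J,\phi\rangle+\frac12\langle J,GJ\rangle}\,T^G(g)(\phi+GJ).$$
This satisfies (R1)–(R3) with $\operatorname{supp}g\cup\operatorname{supp}J$ in place of $\operatorname{supp}g$. For (R2), use
$$\Theta_w(e^{\langle J,\cdot\rangle}F)(\phi)=e^{\langle J,\phi\rangle+\frac12\langle J,wJ\rangle}(\Theta_wF)(\phi+wJ).$$

For closed $M$ with Green function $G_M$, and with $\det$ the zeta determinant, set
$$Z^{\rm ren}(M;J)=(\det A_M)^{-1/2}\,T^{G_M}(1,J)(0),\qquad Z^{\rm ren}(M)=Z^{\rm ren}(M;0).$$

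The existence of schemes is not new; see [DDR, DZ]. We include a short construction based on Speer's analytic renormalization [Sp].

**Proposition 2.2.** *For every $V$ there is a local renormalization scheme given by the Feynman rules of $V$, with the integrands extended across the diagonals.*

*Proof.* Let $r(x,y)$ be symmetric, smooth and positive off the diagonal, and equal to the geodesic distance near it. The Hadamard parametrix [H2, §17.4] gives
$$G=r^{2-d}a_1+a_2\log r+a_3$$
with $a_i$ smooth. Let $\theta_G(x)$ be the constant term, as $\epsilon\to0$, in the expansion of the mean of $G(x,\exp_x\epsilon v)$ over unit vectors $v$. This tadpole is smooth and local, and $\theta_{G+w}(x)=\theta_G(x)+w(x,x)$.

Put $r_{ij}=r(x_i,x_j)$. Let $F$ belong to the algebra generated by $C^\infty(M^n)$, the $r_{ij}^{\pm1}$ and the $\log r_{ij}$. For $f\in C_c^\infty(M^n)$ and large $\operatorname{Re}s_{ij}$, set
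$$I(s)=\int_{M^n}Ff\prod_{i<j}r_{ij}^{s_{ij}}.$$

The Axelrod–Singer compactification [AS, §5] of the configuration space is a manifold with corners, proper over $M^n$. It has boundary defining functions $b_B$, indexed by the subsets $B\subset\{1,\dots,n\}$ with $|B|\ge2$. On it, $r_{ij}$ is a smooth positive multiple of $\prod_{B\ni i,j}b_B$. Integration by parts in the $b_B$ therefore continues $I$ meromorphically, as a distribution in $f$. Its poles lie on the hyperplanes
$$\sum_{i<j,\ i,j\in B}s_{ij}\in\mathbb Z,$$
and only those $B$ occur whose diagonal meets $\operatorname{supp}f$.

Order the variables $s_{ij}$. Average $I$ over a torus $|s_{ij}|=\epsilon_{ij}$ on which each radius exceeds the sum of the preceding ones, and the sum of all radii is less than $1$. Such a torus avoids the poles, and by Cauchy's theorem the average depends only on the ordering. Then average over all orderings, and call the result $\langle\mathcal RF,f\rangle$.

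The map $\mathcal R$ is $C^\infty(M^n)$-linear and commutes with permutations. A variable that occurs in no pole is simply set to zero. This has three consequences.

1. $\mathcal RF=F$ off the diagonals.
2. Near any point of $M^n$, only the variables of coinciding pairs remain. So $\mathcal R$ is local, isometry invariant and independent of the choice of $r$.
3. On $M_1^k\times M_2^{n-k}\subset(M_1\sqcup M_2)^n$, we have $\mathcal R(F_1\otimes F_2)=\mathcal RF_1\otimes\mathcal RF_2$. Indeed, the mixed variables are set to zero, and a uniformly random ordering induces independent uniform orderings on the two remaining groups.

Define $T_n^G(g_1,\dots,g_n)(\phi)=(-1)^n\langle\mathcal RF_\phi,\,g_1\otimes\dots\otimes g_n\rangle$, where
$$F_\phi=\exp\Big(\sum_{i<j}G(x_i,x_j)\partial_{z_i}\partial_{z_j}+\tfrac12\sum_i\theta_G(x_i)\partial_{z_i}^2\Big)\prod_iV(z_i)\Big|_{z_i=\phi(x_i)}.$$
Properties 2 and 3 give (R1) and (R3). Replacing $G$ by $G+w$ inserts $\exp\frac12\sum_{i,j}w(x_i,x_j)\partial_{z_i}\partial_{z_j}$. By $C^\infty(M^n)$-linearity this is the action of $\Theta_w$, which gives (R2). ∎

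For $d=2$ the integrals converge, $\mathcal RF_\phi=F_\phi$, and $\theta_G$ is the point-splitting tadpole. Thus $Z^{\rm ren}(M)$ is the partition function of [KMW] for that tadpole. Their zeta-regularized tadpole is obtained by adding a constant to $\theta_G$.

From now on we use only (R1)–(R3).

## 3. Interactions switched off near the boundary

### State spaces

For each connected object $Y$, fix a reference collar $\mathcal C=Y\times[-\varepsilon,\varepsilon]$ in normal coordinates, with metric $dt^2+\gamma_t$.

In $\mathbf{Riem}^d$, take $\varepsilon$ so small that these coordinates extend to $|t|\le3\varepsilon$ inside the given collar. Two boundary components of a cobordism are then at distance at least three times the larger of their $\varepsilon$'s, so their reference half-collars are disjoint. In $\mathbf{Riem}^d_{\rm sym}$, take any symmetric representative of the germ.

The *energy* of $u$ on a region is $\int(|du|^2+m^2u^2)$. For $|t|<\varepsilon$, call $Y_t=Y\times\{t\}$ a *slice*. Let $\langle\xi,D_t^-\xi\rangle$ be the least energy on $Y\times[-\varepsilon,t]$ of a function equal to $\xi$ on $Y_t$. Define $D^+_t$ likewise using $Y\times[t,\varepsilon]$. These are Dirichlet-to-Neumann operators with Neumann conditions at $\pm\varepsilon$. They are positive elliptic operators of order one.

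Write $\mu_N$ for the centred Gaussian measure with covariance $N^{-1}$, and put
$$N_t=D_t^-+D_t^+,\qquad \mathcal H_t=L^2(\mathcal D'(Y),\mu_{N_t}),\qquad\mathcal H_Y=\mathcal H_0 .$$
For disconnected objects take product measures.

We use the Cameron–Martin formula and the following standard fact [Bo]. If $K$ is symmetric and smoothing, then $e^{-\frac12\langle\xi,K\xi\rangle}$ is $\mu_N$-integrable exactly when $N+K>0$. In that case, with $\det_F$ the Fredholm determinant,
$$e^{-\frac12\langle\xi,K\xi\rangle}d\mu_N={\det}_F(1+N^{-1}K)^{-1/2}\,d\mu_{N+K}.\tag{1}$$

### Gaussian gluing

A *marked cobordism* is a compact Riemannian manifold $\Sigma$ in which each boundary component, together with a one-sided neighbourhood, is identified with a slice of a reference collar. The component is outgoing if $\Sigma$ lies on the side of smaller $t$, and incoming otherwise.

Let $A_\Sigma$ be $A$ with Dirichlet conditions, $G_\Sigma$ its Green function, $P_\Sigma$ the Poisson operator, and $D_\Sigma$ the Dirichlet-to-Neumann operator. The operator $P_\Sigma$ sends distributions on $\partial\Sigma$ to smooth functions in the interior. Put
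$$K_\Sigma=D_\Sigma-\Big(\bigoplus_{\rm out}D^-_t\oplus\bigoplus_{\rm in}D_t^+\Big).$$
This operator is smoothing. Indeed, two solutions of $Au=0$ on a one-sided neighbourhood with equal boundary values differ by a function that is smooth up to the boundary.

Let $Y\subset\operatorname{int}\Sigma$ be a finite disjoint union of hypersurfaces, each identified, together with a neighbourhood, with a slice. Cutting along $Y$ gives a marked cobordism $\Sigma'$. Let $N$ be the direct sum of the operators $N_t$ on $Y$. Let $\langle\zeta,N'\zeta\rangle$ be the energy of $P_{\Sigma'}(0,\zeta,\zeta)$, the solution with value $0$ on $\partial\Sigma$ and $\zeta$ on both copies of $Y$. Then $N'>0$, and $N'-N$ is smoothing.

**Lemma 3.1.** *There are numbers $z(Y_t)>0$, depending only on the slice and its reference collar, such that*
$$\det A_\Sigma=z(Y)\,\det A_{\Sigma'}\,{\det}_F(N^{-1}N'),$$
*where $z$ is extended multiplicatively to unions.*

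*Proof.* For closed $\Sigma$, the formula of Burghelea, Friedlander and Kappeler [BFK] states that
$$\det A_\Sigma=c_Y\det A_{\Sigma'}\det N',\tag{2}$$
where $\log c_Y$ is the integral over $Y$ of a density determined locally by the metric. We also use the rule $\det(B+K)=\det B\,\det_F(1+B^{-1}K)$, valid for $B$ and $B+K$ positive elliptic of positive order and $K$ smoothing [KV].

If $\Sigma$ has boundary, embed it in a closed manifold. Apply (2) to the cuts along $\partial\Sigma$ and along $\partial\Sigma\sqcup Y$, and call the corresponding operators $N_1$ and $N_2$. The $YY$ block of $N_2$ is $N'$, and its off-diagonal blocks are smoothing. Its Schur complement is $N_1$, as one sees by minimizing the energy over the values on $Y$. Block triangular factorization and the rule above give $\det N_2=\det N_1\det N'$. Comparing the two formulas proves (2) for $\Sigma$.

Finally, put $z(Y_t)=c_{Y_t}\det N_t$ and apply the rule once more. ∎

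For $g,J\in C_c^\infty(\operatorname{int}\Sigma)$ and $\eta\in\mathcal D'(\partial\Sigma)$, define
$$\mathcal A(\Sigma;g,J)(\eta)=(\det A_\Sigma)^{-1/2}z(\partial\Sigma)^{-1/4}\,e^{-\frac12\langle\eta,K_\Sigma\eta\rangle}\;T^{G_\Sigma}(g,J)(P_\Sigma\eta).$$
This is the renormalized Feynman sum with boundary value $\eta$. For $g=0$ it is the *free amplitude*. By (R3), $\mathcal A$ is multiplicative under disjoint union.

**Lemma 3.2.** *If $g$ and $J$ vanish near $Y$, then*
$$\int\mathcal A(\Sigma';g,J)(\eta,\xi,\xi)\,d\mu_N(\xi)=\mathcal A(\Sigma;g,J)(\eta).$$

*Proof.* Put $\xi_0=(P_\Sigma\eta)|_Y$, which is smooth, and $\zeta=\xi-\xi_0$. Then
$$P_{\Sigma'}(\eta,\xi,\xi)=P_\Sigma\eta+P_{\Sigma'}(0,\zeta,\zeta).$$
For smooth data the two terms are orthogonal for the energy. Hence the quadratic form of $K_{\Sigma'}$ at $(\eta,\xi,\xi)$ equals
$$\langle\eta,K_\Sigma\eta\rangle+\langle\xi,(N'-N)\xi\rangle-2\langle\xi,N'\xi_0\rangle+\langle\xi_0,N'\xi_0\rangle .$$
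This identity extends by continuity to distributions. By (1) and the Cameron–Martin formula, the last three terms turn $\mu_N$ into $\det_F(N^{-1}N')^{-1/2}$ times the law under which $\zeta\sim\mu_{N'}$.

The space $H^1_0(\Sigma)$ is the energy-orthogonal sum of $H_0^1(\Sigma')$ and the finite-energy functions $P_{\Sigma'}(0,\zeta,\zeta)$. So for $\zeta\sim\mu_{N'}$, the field $P_{\Sigma'}(0,\zeta,\zeta)$ has covariance $w=G_\Sigma-G_{\Sigma'}$, which is smooth on $\operatorname{int}\Sigma'\times\operatorname{int}\Sigma'$. By Wick's formula, (R2) and (R1), the expectation of the last factor of $\mathcal A(\Sigma';g,J)$ is
$$\big(\Theta_wT^{G_{\Sigma'}}(g,J)\big)(P_\Sigma\eta)=T^{G_\Sigma}(g,J)(P_\Sigma\eta).$$
The constants agree by Lemma 3.1. ∎

### The amplitudes as operators

We identify $L^2$ kernels with Hilbert–Schmidt operators from the incoming to the outgoing boundary.

Fix a connected reference collar, and give $H^1(\mathcal C)$ the energy norm. Let $h_t$ be the orthogonal complement of the functions vanishing on $Y_t$, and let $p_t$ be the orthogonal projection onto $h_t$. Thus $p_tu$ is the function of least energy that agrees with $u$ on $Y_t$. Restriction to $Y_t$ identifies $h_t$ with the Cameron–Martin space of $\mu_{N_t}$. Hence $\mathcal H_t$ is the symmetric Fock space $\Gamma(h_t)$.

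For $s<t$, let $U(t,s)$ be the free amplitude of the slab $Y\times[s,t]$ with $J=0$. Put $U(t,t)=\mathrm{id}$.

**Lemma 3.3.** *For $s\ne t$, the map $p_t:h_s\to h_t$ is injective, has dense range and has norm less than $1$. Its singular values decay faster than any power. For $s<t$, $U(t,s)$ is a positive multiple of $\Gamma(p_t|_{h_s})$. In particular it is Hilbert–Schmidt and injective, and has dense range.*

*Proof.* In terms of values on the slices, $p_t|_{h_s}$ is smoothing by interior regularity. This gives compactness and the decay.

The functions vanishing on $Y_s$ and those vanishing on $Y_t$ together span $H^1(\mathcal C)$, so $h_s\cap h_t=0$. By compactness the norm is less than $1$.

If $u\in h_s$ vanishes on $Y_t$, then by minimality it vanishes beyond $Y_t$. By unique continuation it vanishes up to $Y_s$, so $u=0$. Exchanging $s$ and $t$ shows that the adjoint is injective, so the range is dense.

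By (1), the kernel of $U(t,s)$ times $\mu_{N_s}\otimes\mu_{N_t}$ is a multiple of the Gaussian measure with inverse covariance $D_{Y\times[s,t]}+(D_s^-\oplus D_t^+)$. This is the joint law on $Y_s\sqcup Y_t$ of the Gaussian field with Cameron–Martin space $H^1(\mathcal C)$. So $U(t,s)$ is a multiple of the conditional expectation $\mathcal H_s\to\mathcal H_t$, which is $\Gamma(p_t|_{h_s})$ ([Ne]; [Ja, Ch. 4]). If $\sigma_i$ are the singular values of $p_t|_{h_s}$, the squared Hilbert–Schmidt norm of the latter operator is $\prod_i(1-\sigma_i^2)^{-1}<\infty$. ∎

For a morphism $\Sigma$ and small $r\ge0$, let $\Sigma_r$ be the marked cobordism obtained by removing the points at distance less than $r$ from $\partial\Sigma$.

**Lemma 3.4.** *The kernel $\mathcal A(\,\cdot\,;g,J)$ is in $L^2$ for every slab, and for $\Sigma_r$ when $r\ge0$ is small enough.*

*Proof.* Let $N$ now denote the sum of the $N_t$ over the boundary. It suffices to show $N+2K>0$. Indeed, $e^{-\langle\eta,K\eta\rangle}d\mu_N$ is then a multiple of a Gaussian measure, and the remaining factor of $\mathcal A$ is a continuous polynomial in $\eta$.

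For slabs, $N+2K>0$ follows from Lemma 3.3 and the criterion preceding (1).

In $\mathbf{Riem}^d$, discarding the energy outside the disjoint half-collars shows that $K_{\Sigma_r}\ge0$.

In $\mathbf{Riem}^d_{\rm sym}$, we have
$$N+2K_{\Sigma_r}=2D_{\Sigma_r}+\Big(\bigoplus_{\rm out}(D^+_{-r}-D^-_{-r})\oplus\bigoplus_{\rm in}(D_r^--D_r^+)\Big).$$
Consider the map, affine in $t$, that fixes $Y_{\pm r}$ and takes one side of it in $\mathcal C$ onto the other. By symmetry of the metric it is $(1+O(r))$-bi-Lipschitz. So the bracket is $O(r)$ as a form on $H^{1/2}$. By the trace theorem, $D_{\Sigma_r}$ is coercive on $H^{1/2}$, uniformly for small $r$. The sum is therefore positive for small $r$. ∎

## 4. Splitting an operator across a slice

We continue with one connected reference collar. For $s\le t$, let $\mathcal B(s,t)$ be the space of Hilbert–Schmidt operators $\mathcal H_s\to\mathcal H_t$.

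Lemma 3.2 gives $U(t,r)U(r,s)=U(t,s)$. For $s'\le s\le t\le t'$, the map
$$\mathcal B(s,t)\to\mathcal B(s',t'),\qquad X\mapsto U(t',t)\,X\,U(s,s'),$$
is continuous, and it is injective by Lemma 3.3. **We regard these maps as inclusions.** They are compatible with composition. All the $U(t,s)$ with $s<t$ become a single element, which we denote by $1$.

**Proposition 4.1.** *Let $0<c<\varepsilon$.*

1. *For all sufficiently small $a>0$, $\ \mathcal B(-a,a)\subset\mathcal B(-c,0)+\mathcal B(0,c)$.*
2. *$\mathcal B(0,0)$ is dense in the Banach space $\mathcal B(-c,0)\cap\mathcal B(0,c)$, with the sum of the two norms.*

The proof needs two lemmas. Let $q_t$ be the orthogonal projection of $H^1(\mathcal C)$ whose kernel consists of the functions vanishing on $Y\times[-\varepsilon,t]$. Thus $q_tu$ equals $u$ on $Y\times[-\varepsilon,t]$ and minimizes the energy on the rest.

If $u\in h_c$ and $t\le c$, then $u$ already minimizes the energy on $Y\times[-\varepsilon,t]$ given its values on $Y_t$. Hence
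$$p_tu=q_tu\qquad(u\in h_c,\ t\le c).\tag{3}$$

**Lemma 4.2.** *There are $b\in(0,c)$ and $C>0$ such that*
$$\|p_bu\|\le C\|p_0u\|^{2/3}\|u\|^{1/3}\qquad(u\in h_c).$$

*Proof.* We use Hörmander's Carleman estimate ([H1, Ch. VIII]; [LL]). If $\kappa$ is large and $\psi(t)=e^{-\kappa t}$, there are $C$ and $\tau_0\ge1$ such that
$$\int e^{2\tau\psi}\big(\tau^3v^2+\tau|dv|^2\big)\le C\int e^{2\tau\psi}(Av)^2$$
for all $\tau\ge\tau_0$ and all smooth $v$ supported in $Y\times[-\varepsilon/2,c]$. The estimate is usually stated in a chart. It globalizes by a partition of unity, because the commutators are absorbed for large $\tau$.

Choose $0<b<c/4$ so small that
$$\beta:=\psi(-2b)-\psi(b)\le\tfrac12\big(\psi(b)-\psi(c/2)\big).$$
Let $\chi\in C_c^\infty((-2b,c))$ equal $1$ on $[-b,c/2]$, and take $v=\chi(t)u$. Since $Au=0$ for $t<c$, the function $Av=[A,\chi]u$ is supported where $t\in[-2b,-b]\cup[c/2,c]$.

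By (3), the energy of $u$ on $\{t\le0\}$ is at most $\|p_0u\|^2$. Since $\psi$ is decreasing, the Carleman estimate gives
$$\|u\|_{H^1(\{t\le b\})}\le C\big(e^{\beta\tau}\|p_0u\|+e^{-2\beta\tau}\|u\|\big)\qquad(\tau\ge\tau_0).$$
The left side controls $\|p_bu\|$ by the trace theorem. For $u\neq 0$, choose $\tau\ge\tau_0$ with $e^{3\beta(\tau-\tau_0)}=\|u\|/\|p_0u\|$. ∎

Second quantization requires a contraction, so we must remove the constant $C$.

**Lemma 4.3.** *For all sufficiently small $a>0$ there are bounded operators $B,B'$ with*
$$U(c,a)=|U(c,0)^*|^{1/2}B,\qquad U(-a,-c)=B'\,|U(0,-c)|^{1/2},$$
*where $|X|=(X^*X)^{1/2}$.*

*Proof.* Let $\sigma$ be the absolute value of $p_0|_{h_c}$. Let $(u_i)$ be an orthonormal eigenbasis of $\sigma$, with eigenvalues $\sigma_i\in(0,1)$. For $0\le a\le b$, define $Q_a:h_c\to h_a$ by
$$Q_au_i=\sigma_i^{-1/2}p_au_i .$$
Lemma 4.2 gives $\|Q_bu_i\|\le C\sigma_i^{1/6}$. The $\sigma_i$ decay rapidly, so $Q_b$ is Hilbert–Schmidt. By (3) and $q_aq_b=q_a$, we have $Q_a=q_aQ_b$.

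As $a\downarrow0$, the kernels of the $q_a$ increase and their union is dense in $\ker q_0$. Hence $q_a\to q_0$ strongly. Since $Q_b$ is compact, $Q_a\to Q_0$ in norm as maps into $H^1(\mathcal C)$. But $\|Q_0\|=\max_i\sigma_i^{1/2}<1$. So $Q_a$ is a contraction for small $a$.

Apply $\Gamma$ to the identity $p_a|_{h_c}=Q_a\sigma^{1/2}$. By Lemma 3.3, $U(c,a)^*$ is a multiple of $\Gamma(Q_a)\,|U(c,0)^*|^{1/2}$. Taking adjoints gives the first formula. The same argument with $t$ replaced by $-t$, applied to $p_{-a}|_{h_{-c}}$, gives the second. ∎

*Proof of Proposition 4.1.* Choose orthonormal eigenbases of $|U(c,0)^*|$ on $\mathcal H_c$ and of $|U(0,-c)|$ on $\mathcal H_{-c}$, with eigenvalues $\alpha_i>0$ and $\beta_k>0$. Write elements of $\mathcal B(-c,c)$ as matrices $(x_{ik})$. By the singular value decomposition, the subspaces $\mathcal B(-c,0)$, $\mathcal B(0,c)$ and $\mathcal B(0,0)$ are the weighted $\ell^2$ spaces with squared norms
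$$\sum\frac{x_{ik}^2}{\alpha_i^2},\qquad\sum\frac{x_{ik}^2}{\beta_k^2},\qquad\sum\frac{x_{ik}^2}{\alpha_i^2\beta_k^2},$$
respectively. Finite matrices lie in the third space and are dense in the intersection of the first two. This proves part 2.

By Lemma 4.3, every element of $\mathcal B(-a,a)$ satisfies $\sum x_{ik}^2/(\alpha_i\beta_k)<\infty$. Its entries with $\alpha_i\ge\beta_k$ therefore form an element of $\mathcal B(-c,0)$. Its other entries form an element of $\mathcal B(0,c)$. This proves part 1. ∎

## 5. Factoring the interaction at a cut

### Empty slices

At order $n$ there are only $n$ vertices, so one of any $n+1$ disjoint layers contains none of them. We express this by a partition of unity.

Let $\rho$ be the distance to a compact hypersurface in a manifold $\Omega$, or the distance to $0$ in an interval $\Omega$. A *multiplier* is a function $\prod_{i=1}^nf_i(\rho(x_i))$ on $\Omega^n$, where each $f_i$ is smooth, constant near $0$, and constant beyond a small tubular neighbourhood.

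Given a small $\delta>0$, choose distinct $r_0,\dots,r_n\in(0,\delta)$. Choose $b_k\in C_c^\infty((0,\delta))$ with disjoint supports and with $b_k=1$ near $r_k$. Put
$$E_k=\prod_{i=1}^n\big(1-b_k(\rho(x_i))\big),\qquad\pi_k=E_k\prod_{l<k}(1-E_l).$$
At each point of $\Omega^n$ some $E_k$ equals $1$. Hence
$$\sum_k\pi_k=1-\prod_k(1-E_k)=1.$$
Moreover, $\pi_k$ is a linear combination of multipliers all of whose factors vanish near $r_k$.

**Lemma 5.1.** *Let $\mathcal W$ be a space of functions on $\Omega^n$, with subspaces $\mathcal W_r$ that are stable under multipliers. Suppose that for each $w\in\mathcal W$ we have $\pi_kw\in\mathcal W_{r_k}$ for all $k$, once $\delta$ is small enough. Then the $\mathcal W_r$ span $\mathcal W$. Linear maps $\Phi_r$ on the $\mathcal W_r$ that agree on pairwise intersections have a unique common linear extension to $\mathcal W$.*

*Proof.* Spanning follows from $w=\sum_k\pi_kw$. Suppose $\sum_jw_j=0$ is a finite relation with $w_j\in\mathcal W_{s_j}$. For small $\delta$ we have $\pi_kw_j\in\mathcal W_{s_j}\cap\mathcal W_{r_k}$. Therefore
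$$\sum_j\Phi_{s_j}(w_j)=\sum_k\Phi_{r_k}\Big(\pi_k\sum_jw_j\Big)=0.\qquad∎$$

### The factorization

Let $\mathcal G$ be the space of functions in $C_c^\infty((-\varepsilon,\varepsilon))$ that are constant near $0$. Write $g^-$ and $g^+$ for the restrictions of $g$ to $t\le0$ and $t\ge0$, and $\mathcal G^\pm$ for the spaces of these restrictions.

For $g\in\mathcal G$ supported in $(s,t)$, put
$$S(g)=\mathcal A(Y\times[s,t];g,0)\in\mathcal B(s,t)[[\lambda]].$$
By Lemma 3.2 this is independent of $s$ and $t$ under our inclusions. The same lemma gives
$$S[g_{I\sqcup I'}]=S[g_I]\,S[g_{I'}]\tag{4}$$
whenever some slice has all the supports of the $g_i$, $i\in I$, to its right and all those with $i\in I'$ to its left.

**Proposition 5.2.** *There are symmetric $n$-linear maps $L_n$ on $\mathcal G^-$ and $R_n$ on $\mathcal G^+$, divisible by $\lambda^n$, with $L_0=R_0=1$, such that for all $0<r<\varepsilon$:*

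**(i)** *$L[g_I]\in\mathcal B(-r,0)[[\lambda]]$ if all the $g_i$ are supported in $(-r,0]$. Likewise $R[g_I]\in\mathcal B(0,r)[[\lambda]]$ if all are supported in $[0,r)$.*

**(ii)** *Suppose the $g_i$ are supported in $\{|t|<r\}$ for $i\in I$ and in $\{|t|>r\}$ for $i\in I'$. Then*
$$L[g_{I\sqcup I'}]=L[g_I]\,S[g_{I'}]\ \text{ on }\mathcal G^-,\qquad R[g_{I\sqcup I'}]=S[g_{I'}]\,R[g_I]\ \text{ on }\mathcal G^+.$$

**(iii)** *$S(g)=R(g^+)\,L(g^-)$ for all $g\in\mathcal G$.*

*If the collar is symmetric under $\vartheta:t\mapsto-t$, put $X^\dagger=\vartheta X^*\vartheta$. We can then also arrange:*

**(iv)** *$R(g\circ\vartheta)=L(g)^\dagger$ for all $g\in\mathcal G^-$.*

*Proof.* We induct on $n\geq 1$, assuming everything in lower degrees. View tensors as functions of $(t_1,\dots,t_n)$. They are constant near the origin. Let $\mathcal N\subset\mathcal G^{\otimes n}$ and $\mathcal N^\pm\subset(\mathcal G^\pm)^{\otimes n}$ consist of those that vanish near the origin. Each of these subspaces has codimension one.

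**Step 1: definition on $\mathcal N^\pm$.** Let $\mathcal W_r\subset\mathcal N^-$ be spanned by the product tensors as in (ii) with $I'\neq\emptyset$. It is a direct sum over the choices of $I'$. Since $|I|<n$, the formula $\Phi_r=L[g_I]S[g_{I'}]$ defines a linear map on it.

For $r<r'$, the space $\mathcal W_r\cap\mathcal W_{r'}$ is spanned by product tensors whose factors are supported in $(-r,0]$, $(-r',-r)$ or $(-\varepsilon,-r')$. Call the three index sets $I,I',I''$; then $I''\ne\emptyset$. By (4) and by (ii) in lower degree, both $\Phi_r$ and $\Phi_{r'}$ give $L[g_I]S[g_{I'}]S[g_{I''}]$.

If $w\in\mathcal N^-$ vanishes on $[-\delta,0]^n$, then $\pi_kw\in\mathcal W_{r_k}$. So Lemma 5.1 defines $L_n$ on $\mathcal N^-$, and uniqueness shows that it is symmetric. The formula $L_n(w)=\sum_k\Phi_{r_k}(\pi_kw)$ with $\delta<r$ shows that $L_n(w)\in\mathcal B(-r,0)[[\lambda]]$ when the factors of $w$ are supported in $(-r,0]$.

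Define $R_n$ on $\mathcal N^+$ in the same way. Any linear extensions of these maps to $(\mathcal G^\mp)^{\otimes n}$ satisfy (ii). They are also symmetric, because $\mathcal N^\pm$ has a complement spanned by a symmetric tensor.

**Step 2: (iii) holds on $\mathcal N$.** Using only lower-degree $L$ and $R$, define a linear map on $\mathcal G^{\otimes n}$ by
$$X(g_1\otimes\dots\otimes g_n)=S_n(g_1,\dots,g_n)-\sum_{\emptyset\ne I\subsetneq\{1,\dots,n\}}R[g^+_I]\,L[g^-_{I^c}].$$
Write $w^\pm$ for the restriction of $w$ in every factor. Then (iii) in degree $n$ says
$$X(w)=L_n(w^-)+R_n(w^+).\tag{5}$$

By Lemma 5.1, $\mathcal N$ is spanned by product tensors of the following kind. For some $r$, each factor is supported in $(-\varepsilon,-r)$, $(-r,r)$ or $(r,\varepsilon)$, with index sets $I_-,I_0,I_+$, and $|I_0|<n$. For such a tensor, (4), then (iii) in lower degree, and then (ii) give
$$\begin{aligned}S_n(g_1,\dots,g_n)&=\sum_{I\subset I_0}S[g_{I_+}]\,R[g_I^+]\,L[g^-_{I_0\setminus I}]\,S[g_{I_-}]\\&=\sum_{I\subset I_0}R[g^+_{I_+\cup I}]\,L[g^-_{I_-\cup(I_0\setminus I)}].\end{aligned}$$
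Every other term of (iii) contains a zero restriction. So (5) holds on $\mathcal N$.

**Step 3: the remaining value.** By Proposition 4.1(1), choose $\varepsilon>c_1>c_2>\dots\to0$ with
$$\mathcal B(-c_{j+1},c_{j+1})\subset\mathcal B(-c_j,0)+\mathcal B(0,c_j).$$
Let $\chi_j\in\mathcal G$ be even, equal to $1$ near $0$, and supported in $(-c_{j+1},c_{j+1})$. Put $w_j=\chi_j^{\otimes n}$.

We treat the coefficient of each $\lambda^k$, $k\ge n$, separately. By (i) in lower degrees, $X(w_j)\in\mathcal B(-c_{j+1},c_{j+1})$. So we can write
$$X(w_j)=X_j^-+X_j^+,\qquad X_j^-\in\mathcal B(-c_j,0),\quad X_j^+\in\mathcal B(0,c_j).$$

We must make these splittings compatible as $j$ varies. Since $w_j-w_{j+1}\in\mathcal N$, Step 1 defines
$$a_j^-=L_n(w_j^--w_{j+1}^-)\in\mathcal B(-c_j,0),\qquad a_j^+=R_n(w_j^+-w_{j+1}^+)\in\mathcal B(0,c_j).$$
By Step 2,
$$e_j:=X_j^--X_{j+1}^--a_j^-=-\big(X_j^+-X_{j+1}^+-a_j^+\big).$$
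Hence $e_j$ lies in $\mathcal I_j:=\mathcal B(-c_j,0)\cap\mathcal B(0,c_j)$.

The Banach spaces $\mathcal I_j$ decrease, with continuous inclusions. By Proposition 4.1(2), choose $e_j'\in\mathcal B(0,0)$ with $\|e_j-e_j'\|_{\mathcal I_i}\le2^{-j}$ for all $i\le j$. Then
$$y_j=\sum_{l\ge j}(e_l-e_l')-\sum_{l<j}e_l'$$
converges in $\mathcal I_j$, and $y_j-y_{j+1}=e_j$. Replace $X_j^\pm$ by $X_j^\pm\pm y_j$. The new splittings lie in the same spaces and satisfy
$$X_j^-+X_j^+=X(w_j),\qquad X_j^\pm-X_{j+1}^\pm=a_j^\pm.\tag{6}$$

Extend $L_n$ and $R_n$ by setting $L_n(w_1^-)=X_1^-$ and $R_n(w_1^+)=X_1^+$. Then (5) holds on $\mathcal N$ and on $w_1$, which proves (iii).

By (6), $L_n(w_j^-)=X_j^-\in\mathcal B(-c_j,0)$ for every $j$. Choose $j$ with $c_j<r$. A tensor with factors supported in $(-r,0]$ is a multiple of $w_j^-$ plus an element of $\mathcal N^-$ with factors supported in $(-r,0]$. This proves (i) for $L$, and the proof for $R$ is the same.

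**Step 4: symmetry.** On a symmetric collar, $z(Y_t)=z(Y_{-t})$, because Lemma 3.1 applied to a slab determines $z$. Hence $S(g)^\dagger=S(g\circ\vartheta)$. In particular $\dagger$ respects our inclusions. It also reverses products.

By induction, (iv) holds on $\mathcal N^-$. So $(a_j^-)^\dagger=a_j^+$, and also $X(w_j)^\dagger=X(w_j)$. Before extending $L_n$ and $R_n$, replace $X_j^\pm$ by $\frac12\big(X_j^\pm+(X_j^\mp)^\dagger\big)$. This preserves (6) and gives (iv). ∎

## 6. Proof of the theorem

Fix operators $L^Y$ and $R^Y$ as in Proposition 5.2 for each connected object $Y$, once and for all. In $\mathbf{Riem}^d_{\rm sym}$ require (iv). These choices do not depend on any cobordism.

**Definition of $Z$.** Let $\Sigma$ be a morphism and let $J\in C_c^\infty(\operatorname{int}\Sigma)$. Throughout, $r>0$ is so small that Lemma 3.4 applies and $\operatorname{supp}J\subset\operatorname{int}\Sigma_r$.

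Let $\mathcal G(\Sigma)$ be the space of smooth functions on $\Sigma$ that are locally constant near $\partial\Sigma$. Let $\mathcal G_r\subset\mathcal G(\Sigma)$ consist of those that vanish near $\partial\Sigma_r$ and depend only on $t$ on each component of $\Sigma\setminus\Sigma_r$.

Each $g\in\mathcal G_r$ is the sum of a part $g^0$ supported in $\operatorname{int}\Sigma_r$ and parts $g^Y$ supported near the boundary components $Y$. Put
$$Z_r(\Sigma;g,J)=\Big(\bigotimes_{Y\ \rm out}L^Y(g^Y)\Big)\;\mathcal A(\Sigma_r;g^0,J)\;\Big(\bigotimes_{Y\ \rm in}R^Y(g^Y)\Big).\tag{7}$$
Here $L^Y(g^Y)$ is taken in $\mathcal B(-r,0)[[\lambda]]$ and $R^Y(g^Y)$ in $\mathcal B(0,r)[[\lambda]]$, as (i) allows. All three factors are Hilbert–Schmidt, so (7) is trace class.

Suppose $r<r'$ and $g\in\mathcal G_r\cap\mathcal G_{r'}$. Let $f^Y$ be the part of $g$ between the two slices near $Y$. By (ii),
$$L^Y(g^Y+f^Y)=L^Y(g^Y)S(f^Y),\qquad R^Y(g^Y+f^Y)=S(f^Y)R^Y(g^Y).$$
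By Lemma 3.2, composing the operators $S(f^Y)$ with the amplitude of $\Sigma_{r'}$ gives the amplitude of $\Sigma_r$. Hence $Z_r(\Sigma;g,J)=Z_{r'}(\Sigma;g,J)$.

Since $\mathcal G_r^{\otimes n}\cap\mathcal G_{r'}^{\otimes n}=(\mathcal G_r\cap\mathcal G_{r'})^{\otimes n}$, we can apply Lemma 5.1 with $\mathcal W=\mathcal G(\Sigma)^{\otimes n}$, $\mathcal W_r=\mathcal G_r^{\otimes n}$, and $\rho$ the distance to $\partial\Sigma$. The multilinear components of (7) therefore extend uniquely to $\mathcal G(\Sigma)$. The extensions are symmetric, trace class and divisible by $\lambda^n$. They do not depend on the upper bound imposed on $r$, because arbitrarily small $r$ already span.

Call their generating series $Z(\Sigma;g,J)$, and define
$$Z(\Sigma;J)=Z(\Sigma;1,J),\qquad Z(\Sigma)=Z(\Sigma;1,0).$$
We prove (a)–(c) with sources, which also proves (d).

**Proof of (b).** If $g$ vanishes near $\partial\Sigma$, then (7) with small $r$ and Lemma 3.2 give
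$$Z(\Sigma;g,J)=\mathcal A(\Sigma;g,J).$$
Take $g=1$ for closed $\Sigma$, and $g=0$ for the term of order zero in $\lambda$.

**Proof of (a).** Formula (7) is compatible with disjoint unions and with permutations of components. By uniqueness in Lemma 5.1, so is $Z$.

Let $\Sigma=\Sigma_2\circ\Sigma_1$ be glued along $Y$, and let $J$ vanish near $Y$. We claim that
$$Z(\Sigma_2;g,J)\,Z(\Sigma_1;g,J)=Z(\Sigma;g,J)\tag{8}$$
for every $g$ that is locally constant near $\partial\Sigma\cup Y$.

Apply Lemma 5.1 with $\rho$ the distance to $\partial\Sigma\cup Y$. It then suffices to treat $g$ that vanishes near $\{\rho=r\}$ and depends only on $t$ on each component of $\{\rho<r\}$. For such $g$, all three amplitudes in (8) are given by (7).

On the left side of (8), each component of $Y$ contributes a factor $R(g^+)L(g^-)$, where $g$ is restricted to the slab $|t|<r$. By (iii), this is the amplitude $\mathcal A$ of that slab. Lemma 3.2 glues these slabs to $(\Sigma_1)_r$ and $(\Sigma_2)_r$ and gives $\mathcal A(\Sigma_r;g^0,J)$. The factors at $\partial\Sigma$ are the same on both sides. This proves (8). Now set $g=1$.

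**Proof of (c).** We show that $\operatorname{Tr}Z(\Sigma;g,J)=\mathcal A(M;g,J)$ for every $g\in C^\infty(M)$ that is locally constant near $Y$. As above, we may assume that (7) applies. Write it as $L\,\mathcal A(\Sigma_r)\,R$. By (iii),
$$\operatorname{Tr}\big(L\,\mathcal A(\Sigma_r)\,R\big)=\operatorname{Tr}\big(\mathcal A(\Sigma_r)\,RL\big)=\operatorname{Tr}\big(\mathcal A(\Sigma_r)\,\mathcal A(Y\times[-r,r])\big).$$
The trace of a product of two Hilbert–Schmidt operators is the integral of the product of their kernels. By Lemma 3.2, applied to the cut $Y_{-r}\sqcup Y_r\subset M$, this integral is $\mathcal A(M;g,J)$. Now set $g=1$.

**Proof of (e).** By (b), the term of order zero in $\lambda$ of $Z(\Sigma;J)$ is
$$k(\eta)\,e^{\langle J,P_\Sigma\eta\rangle+\frac12\langle J,G_\Sigma J\rangle},\qquad k=\mathcal A(\Sigma;0,0)>0.$$
Its Taylor coefficients span $k$ times the polynomials in the linear functionals $\langle J,P_\Sigma\eta\rangle$.

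Since $P_\Sigma$ is injective on distributions, these functionals are dense in $C^\infty(\partial\Sigma)$. By the proof of Lemma 3.4, $k^2d\mu_{\partial\Sigma}$ is a multiple of a Gaussian measure, so the polynomials in them are dense in its $L^2$ space. The Taylor coefficients of the order-zero term therefore span a dense subspace of $\mathcal H_{\partial\Sigma}$.

If a nonzero series were orthogonal to all Taylor coefficients of $Z(\Sigma;J)$, its lowest nonzero coefficient in $\lambda$ would be orthogonal to this dense subspace. That is impossible.

**Proof of (f).** On symmetric collars, reflection exchanges incoming and outgoing components, and takes $D^\pm_t$ to $D^\mp_{-t}$. So it identifies $\mathcal A((\Sigma^\dagger)_r;g^0,J)$ with $\mathcal A(\Sigma_r;g^0,J)^*$. By (iv), the adjoint of (7) for $\Sigma$ is (7) for $\Sigma^\dagger$. Uniqueness in Lemma 5.1 gives $Z(\Sigma^\dagger)=Z(\Sigma)^*$. ∎

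**Remark.** The operators $L$ and $R$ involve choices, and we do not claim that the functor is unique. By (b)–(d), every partition function and correlation function obtained from it by gluing to a closed manifold is independent of these choices.

## References

[AS] S. Axelrod, I. M. Singer, *Chern–Simons perturbation theory II*, J. Differential Geom. 39 (1994).

[BG] N. Barashkov, T. S. Gunaratnam, *The Markov property for $\varphi^4_3$ on the cylinder*, arXiv:2506.21466.

[Bo] V. I. Bogachev, *Gaussian Measures*, AMS, 1998.

[BFK] D. Burghelea, L. Friedlander, T. Kappeler, *Meyer–Vietoris type formula for determinants of elliptic differential operators*, J. Funct. Anal. 107 (1992).

[DDR] C. Dappiaggi, N. Drago, P. Rinaldi, *The algebra of Wick polynomials of a scalar field on a Riemannian manifold*, arXiv:1903.01258.

[DZ] N. V. Dang, B. Zhang, *Renormalization of Feynman amplitudes on manifolds by spectral zeta regularization and blow-ups*, J. Eur. Math. Soc. 23 (2021).

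[EG] H. Epstein, V. Glaser, *The role of locality in perturbation theory*, Ann. Inst. H. Poincaré A 19 (1973).

[Gl] J. Glimm, *Boson fields with the $:\!\Phi^4\!:$ interaction in three dimensions*, Comm. Math. Phys. 10 (1968).

[H1] L. Hörmander, *Linear Partial Differential Operators*, Springer, 1963.

[H2] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[I1] A. V. Ivanov, *Effective actions, cutoff regularization, quasi-locality, and gluing of partition functions*, arXiv:2411.13857.

[I2] A. V. Ivanov, *Renormalization, cutoff, and gluing for a quartic model with boundary*, arXiv:2608.23069.

[Ja] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.

[Ka] S. Kandel, *Functorial quantum field theory in the Riemannian setting*, arXiv:1502.07219.

[KMW] S. Kandel, P. Mnev, K. Wernli, *Two-dimensional perturbative scalar QFT and Atiyah–Segal gluing*, arXiv:1912.11202.

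[KS] M. Kontsevich, G. Segal, *Wick rotation and the positivity of energy in quantum field theory*, Q. J. Math. 72 (2021).

[KV] M. Kontsevich, S. Vishik, *Determinants of elliptic pseudo-differential operators*, arXiv:hep-th/9404046.

[LL] J. Le Rousseau, G. Lebeau, *On Carleman estimates for elliptic and parabolic operators*, ESAIM Control Optim. Calc. Var. 18 (2012).

[Li] J. Lin, *The Bayes principle and Segal axioms for $P(\phi)_2$, with application to periodic covers*, arXiv:2403.12804.

[MW] P. Mnev, K. Wernli, *Gluing formulae for heat kernels*, arXiv:2404.00156.

[Ne] E. Nelson, *The free Markoff field*, J. Funct. Anal. 12 (1973).

[Pi] D. Pickrell, *$P(\phi)_2$ quantum field theories and Segal's axioms*, Comm. Math. Phys. 280 (2008).

[Sp] E. R. Speer, *Generalized Feynman Amplitudes*, Princeton University Press, 1969.

[VW] D. Vogt, M. J. Wagner, *Charakterisierung der Quotientenräume von $s$ und eine Vermutung von Martineau*, Studia Math. 67 (1980).
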